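\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The game-theoretic principal eigenvalue]{The principal eigenvalue of the game-theoretic $p$-laplacian: the limit as $p\to1$ and sharp lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\la_p$ be the principal Dirichlet eigenvalue of the game-theoretic (or normalized) $p$-laplacian. We prove that, in every bounded Lipschitz domain, $(p-1)\la_p$ converges as $p\to1^+$, with an error $O(\sqrt{p-1})$. The limit is the principal eigenvalue of a degenerate equation of mean curvature type. In convex domains it gives a Cheeger-type lower bound for all $p$. We also find, for every $1<p<\infty$, the best lower bound for $\la_p$ in terms of the width of the domain. For $p<2$ the best constant is strictly larger than the one-dimensional eigenvalue.
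\end{abstract}

\maketitle

\section{Introduction}

For $1<p<\infty$, the \emph{game-theoretic $p$-laplacian} is the operator
$$
\Delta_p^G u=\frac1p\left\{\Delta u+(p-2)\,\frac{\langle\na^2u\,\na u,\na u\rangle}{|\na u|^2}\right\}.
$$
It governs tug-of-war games with noise (\cite{PS}), and for $p=1$ it becomes the operator of motion of level sets by mean curvature. It is $1$-homogeneous, but it has no variational structure. Its \emph{principal eigenvalue} in a bounded domain $\Om\subset\RR^N$, $N\ge2$, is therefore defined in the manner of \cite{BNV}:
\begin{equation}\label{def-la}
\la_p(\Om)=\sup\bigl\{\la:\ \Delta_p^Gu+\la u\le0 \text{ in } \Om \text{ for some } u>0\bigr\},
\end{equation}
the inequality being understood in the viscosity sense. In smooth domains, $\la_p(\Om)$ has a positive Dirichlet eigenfunction (\cite{BD}). We refer to \cite{KH} for a survey.

This paper is concerned with the behaviour of $\la_p(\Om)$ as $p\to1^+$. At the other end of the range, $\la_p(\Om)$ tends to the eigenvalue of the normalized $\infty$-laplacian studied in \cite{Ju} (see \cite{MPR}, \cite{Bl}). For the variational $p$-laplacian, Kawohl and Fridman \cite{KF} proved that the first eigenvalue tends to the Cheeger constant as $p\to1^+$.

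For $\Delta_p^G$, the closest result that we know of concerns a ball $B_R$ of radius $R$. Kawohl, Kr\"omer and Kurtz \cite{KKK} computed that
\begin{equation}\label{bessel}
\la_p(B_R)=\frac{p-1}{p}\,\frac{j_\beta^2}{R^2},\qquad \beta=\frac{N-p}{2(p-1)},
\end{equation}
where $j_\beta$ is the first positive zero of the Bessel function $J_\beta$. Hence $(p-1)\la_p(B_R)\to(N-1)^2/(4R^2)$. By comparison with balls, $(p-1)\la_p(\Om)$ stays between two positive constants as $p\to1^+$. This leaves open whether it has a limit, and what takes the place of the Cheeger constant.

Our first aim is to answer these two questions. We set
$$
\La_p(\Om)=p\,(p-1)\,\la_p(\Om).
$$
For a compact set $K$, let $\mu(K)$ be the infimum of the numbers $\La\ge0$ for which the equation
\begin{equation}\label{limit-eq}
|\na w|\,\operatorname{div}\left(\frac{\na w}{|\na w|}\right)+|\na w|^2+\La=0
\end{equation}
has a viscosity subsolution $w\not\equiv-\infty$ in $\RR^N$ that equals $-\infty$ outside $K$. In Theorem \ref{th:limit} we shall prove that, for every bounded Lipschitz domain,
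\begin{equation}\label{main-limit}
\La_p(\Om)=\mu(\ol\Om)+O\bigl(\sqrt{p-1}\bigr)\ \text{ as }\ p\to1^+.
\end{equation}

Equation \eqref{limit-eq} has a geometric meaning. The sets $\{w\ge-t\}$ expand with normal velocity $V=1/|\na w|$. If $H$ is the sum of the principal curvatures of their boundaries, then $w$ is a subsolution when
$$
H\le\La V+\frac1V.
$$
Thus, $\mu(K)$ is the least $\La$ that allows such a family to remain in $K$ forever. It is determined neither by the Cheeger constant nor by the inradius (Remark \ref{rem:compare}).

If $\Om$ is convex, with inradius $r$, we shall see in Theorem \ref{th:convex} that $\La_p(\Om)$ is non-decreasing in $p$ and that
\begin{equation}\label{main-convex}
\mu(\ol\Om)^{1/4}\le\La_p(\Om)^{1/4}\le\mu(\ol\Om)^{1/4}+\sqrt{\frac{2(p-1)}{r}}\quad\text{for } 1<p<\infty.
\end{equation}
The first inequality is an analogue of Cheeger's inequality, and it is asymptotically sharp in each convex domain.

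Our second aim is an explicit lower bound. Bounds for $\la_p(\Om)$ in terms of the volume and of the inradius were obtained in \cite{CFK} and \cite{Bl}, and it is shown in \cite{CF} that balls minimize $\la_p$ among convex sets of given mean width. Here we consider the \emph{width} $\om(\Om)$, that is the least thickness of a slab containing $\Om$. In Theorem \ref{th:width} we shall prove that, for every bounded domain,
\begin{equation}\label{main-width}
\la_p(\Om)\ge\frac{\pi^2(1-s_p)^3(1+s_p)}{p\,(p-1)\,\om(\Om)^2},\qquad s_p=\frac{\sqrt{9-4p}-1}{2},\quad 1<p\le2.
\end{equation}
The constant is the best possible in every dimension, and it is approached by flat cylinders.

For $p\ge2$ the best constant is $\pi^2(p-1)/p$, the eigenvalue of the unit interval, as one would expect. For $p<2$ the constant in \eqref{main-width} is strictly larger. So, in this range, the eigenvalue of a long rectangle does \emph{not} converge to that of its cross-section. As $p\to1^+$, \eqref{main-width} turns into the sharp inequality
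\begin{equation}\label{golden}
\mu(\ol\Om)\ge\frac{\pi^2}{\phi^5\,\om(\Om)^2},\qquad \phi=\frac{1+\sqrt5}{2}.
\end{equation}

Formula \eqref{main-limit} is proved in Section \ref{sec:limit}. We use the substitution $w=(p-1)\log u$, which is familiar from the theory of large deviations (\cite{Va}, \cite{EI}). As done for degenerate operators in \cite{BCPR}, we then describe the eigenvalue by means of subsolutions. To pass from $p=1$ to $p>1$, we take sup- and inf-convolutions with a logarithmic kernel. The Hessian of this kernel is controlled by the square of its gradient, so that the term $|\na w|^2$ absorbs the error. Convolution enlarges the support, and a deformation lemma brings it back into $\Om$.

Formulas \eqref{main-convex}--\eqref{golden} are proved in Section \ref{sec:bounds}. The bound \eqref{main-width} comes from solutions in a slab that grow exponentially along it. Its optimality is obtained by constructing the Legendre transform of a subsolution. The facts on viscosity solutions that we need are gathered in Appendix \ref{app}.

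\section{Asymptotics as $p\to1^+$}\label{sec:limit}

In this section we prove \eqref{main-limit}. Throughout, $\ve=p-1$ and $B_R$ is the open ball of radius $R$ centered at the origin. For a compact set $K$, we write $K^\de=K+\ol B_\de$.

\subsection{An auxiliary eigenvalue}

For $\ve\ge0$, $\xi\ne0$ and a symmetric matrix $X$, we set
$$
A_\ve(\xi)=I+(\ve-1)\frac{\xi\otimes\xi}{|\xi|^2},\qquad F_\ve(\xi,X)=\tr[A_\ve(\xi)X].
$$
Notice that $A_\ve(\xi)\ge0$, $\tr A_\ve(\xi)=N-1+\ve$, and $F_0(\xi,X)$ is the trace of $X$ on $\xi^\perp$. If $\ve>0$ and $u=e^{w/\ve}$, then
\begin{equation}\label{log}
p\,(\Delta_p^Gu+\la u)=\frac u\ve\left\{F_\ve(\na w,\na^2w)+|\na w|^2+p\,\ve\la\right\}.
\end{equation}
We are thus led to the equation
\begin{equation}\label{E}
F_\ve(\na w,\na^2w)+|\na w|^2+\La=0,
\end{equation}
which reduces to \eqref{limit-eq} for $\ve=0$.

We say that $\psi\in C^2$ \emph{touches $w$ from above (below)} at $x$ if $w(x)$ is finite and $w-\psi$ has a local maximum (minimum) at $x$. In this situation we write $\xi=\na\psi(x)$ and $X=\na^2\psi(x)$.

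For $\La\ge0$, an \emph{$(\ve,\La)$-subsolution supported in $K$} is an upper semicontinuous function $w:\RR^N\to[-\infty,\infty)$, not identically $-\infty$ and equal to $-\infty$ outside $K$, such that
$$
F_\ve(\xi,X)+|\xi|^2+\La\ge0
$$
whenever it is touched from above with $\xi\neq0$.

For $\La>0$, an \emph{$(\ve,\La)$-supersolution in $\Om$} is a lower semicontinuous function $v:\Om\to\RR$ that satisfies the opposite inequality whenever it is touched from below with $\xi\ne0$, and that is never touched from below with $\xi=0$ and $X=0$.

By Lemma \ref{lem:critical}, these are the usual viscosity notions. Hence, by \eqref{log}, $\La_p(\Om)$ is the supremum of $0$ and of those $\La>0$ for which an $(\ve,\La)$-supersolution exists in $\Om$. We now define
$$
M_\ve(K)=\inf\{\La\ge0:\text{ there is an $(\ve,\La)$-subsolution supported in } K\},
$$
so that $\mu=M_0$. It is clear that $M_\ve$ is invariant under rigid motions, that it does not increase when $K$ is enlarged, and that $M_\ve(tK)=t^{-2}M_\ve(K)$ for $t>0$.

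We shall often use the identity
\begin{equation}\label{multiple}
F_\ve(\theta\xi,\theta X)+|\theta\xi|^2+\theta\La=\theta\left\{F_\ve(\xi,X)+\theta|\xi|^2+\La\right\},\quad\theta>0.
\end{equation}
It shows that a coefficient $\theta$ in front of $|\na w|^2$ is removed by multiplying both $w$ and $\La$ by $\theta$.

\begin{prop}[Subsolutions and the eigenvalue]\label{prop:dual}
Let $\Om$ be a bounded domain, $K\subset\Om$ a compact set, and $p>1$. Then
$$
M_\ve(\ol\Om)\le\La_p(\Om)\le M_\ve(K).
$$
\end{prop}

\begin{proof}
The second inequality follows from Lemma \ref{lem:comparison}. For the first, let $\la>0$ be such that $p\,\ve\la<M_\ve(\ol\Om)$. Let $\mathcal S$ be the class of upper semicontinuous functions $u:\RR^N\to[0,\infty)$ that vanish outside $\ol\Om$ and are viscosity subsolutions of
\begin{equation}\label{perron}
\Delta_p^Gu+\la(u+1)=0\ \text{ in }\ \RR^N.
\end{equation}
This class contains $0$.

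We claim that $\mathcal S$ is uniformly bounded. Otherwise, we take $u_n\in\mathcal S$ with $\max u_n\to\infty$. The upper relaxed limit $u$ of $u_n/\max u_n$ has maximum $1$, vanishes outside $\ol\Om$, and satisfies $\Delta_p^Gu+\la u\ge0$ in $\RR^N$. By \eqref{log}, $\ve\log u$ is an $(\ve,p\,\ve\la)$-subsolution supported in $\ol\Om$, against the choice of $\la$.

By Lemma \ref{lem:perron}, the upper semicontinuous envelope $U$ of the supremum of $\mathcal S$ belongs to $\mathcal S$. Since $U$ is maximal, the same lemma shows that its lower semicontinuous envelope $U_*$ is a supersolution of \eqref{perron} in $\Om$. Thus, $U_*+1$ is admissible in \eqref{def-la}, and $\la\le\la_p(\Om)$.
\end{proof}

\begin{lem}[Lower semicontinuity]\label{lem:lsc}
For every compact set $K$, we have that
$$
\liminf_{\ve\to0^+}M_\ve(K)\ge\mu(K).
$$
\end{lem}

\begin{proof}
Let $w_n$ be $(\ve_n,\La_n)$-subsolutions supported in $K$, with $\ve_n\to0$ and $\La_n\to\La<\infty$. By adding constants, we can assume that $\max w_n=0$. The upper relaxed limit $w$ of $w_n$ has maximum $0$ and equals $-\infty$ outside $K$.

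Let $\psi$ touch $w$ from above at $x$, with $\xi\ne0$. By adding $|\cdot-x|^4$ to $\psi$, we make the maximum strict. Along a subsequence, $\psi$ then touches $w_n$ from above at points $x_n\to x$. In the limit we obtain $F_0(\xi,X)+|\xi|^2+\La\ge0$. Hence $\mu(K)\le\La$.
\end{proof}

\subsection{The case of a ball}

For a ball, $\mu$ can be computed directly, and the result agrees with \eqref{bessel}.

\begin{lem}\label{lem:ball}
Let $D$ be a bounded domain of class $C^2$, and suppose that the sum $H$ of the principal curvatures of $\pa D$ satisfies $H\le h$. Then $\mu(\ol D)\le h^2/4$. Moreover,
$$
\mu(\ol B_R)=\frac{(N-1)^2}{4R^2}.
$$
\end{lem}

\begin{proof}
Let $w=0$ on $\ol D$ and $w=-\infty$ elsewhere. If $\psi$ touches $w$ from above at $x$ with $\xi\ne0$, then the restriction of $\psi$ to $\ol D$ has a local minimum at $x$. Thus, $x\in\pa D$ and $\xi$ is an inner normal. The Laplace--Beltrami operator of $\psi$ on $\pa D$ equals $F_0(\xi,X)+H|\xi|$ at $x$, and it is non-negative. Therefore,
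$$
F_0(\xi,X)+|\xi|^2+h^2/4\ge(|\xi|-h/2)^2\ge0.
$$
This proves the first claim and the upper bound for the ball.

Now let $w$ be a $(0,\La)$-subsolution supported in $\ol B_R$. Set $s=(N-1)/(2R)$, and let $x_0$ be a maximum point of $w(x)+s|x|$. If $x_0=0$, then $-sx_1/2-t|x|^2$ touches $w$ from above at $0$ for every $t>0$, which is impossible for large $t$. So $x_0\neq0$, and the test function $-s|x|$ gives that
$$
\La\ge\frac{(N-1)s}{|x_0|}-s^2\ge\frac{(N-1)^2}{4R^2}.\qedhere
$$
\end{proof}

In particular, $0<\mu(K)<\infty$ whenever $K$ has non-empty interior.

\subsection{Constructing barriers for $p>1$}

For $\si,\de>0$, we define the kernel
$$
\ka(y)=-\si\log\left(1-|y|^2/\de^2\right)\ \text{ for } |y|<\de,\qquad \ka(y)=+\infty\ \text{ otherwise}.
$$
With $t=|y|^2/\de^2$, the largest eigenvalue of $\na^2\ka$ is $2\si(1+t)\de^{-2}(1-t)^{-2}$, while $|\na\ka|^2=4\si^2t\,\de^{-2}(1-t)^{-2}$. Since $1+t\le(1-t)^2+4t$, we get that
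\begin{equation}\label{kernel}
\na^2\ka\le\left(\frac{2\si}{\de^2}+\frac2\si|\na\ka|^2\right)I\ \text{ in }\ B_\de.
\end{equation}

Let $w:\RR^N\to[-\infty,\infty)$ be upper semicontinuous and equal to $-\infty$ outside $K$. The function
\begin{equation}\label{supconv}
w^\de(x)=\max_{y\in K}\,[w(y)-\ka(x-y)]
\end{equation}
is upper semicontinuous and equals $-\infty$ outside $K^\de$. Suppose that $\psi$ touches $w^\de$ from above at $x$, and let $y$ be a maximizer in \eqref{supconv}. Then $\psi(\cdot+x-y)$ touches $w$ from above at $y$, with the same $\xi$ and $X$. Also, $\psi$ touches $-\ka(\cdot-y)$ from above at $x$, and hence \eqref{kernel} gives that
\begin{equation}\label{hessian}
X\ge-\left(\frac{2\si}{\de^2}+\frac2\si|\xi|^2\right)I.
\end{equation}

\begin{lem}[A subsolution]\label{lem:sub}
For every compact set $K$ and all $\ve,\de>0$, it holds that
$$
\sqrt{M_\ve(K^\de)}\le\sqrt{\mu(K)}+2\ve/\de.
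$$
\end{lem}

\begin{proof}
Let $w$ be a $(0,\La)$-subsolution supported in $K$, with $\La>0$, and choose $\si=\de\sqrt\La$. If $w^\de$ is touched from above with $\xi\ne0$, then \eqref{hessian} yields
$$
F_\ve(\xi,X)=F_0(\xi,X)+\ve\,\frac{\langle X\xi,\xi\rangle}{|\xi|^2}\ge-\left(1+\frac{2\ve}\si\right)|\xi|^2-\La-\frac{2\ve\si}{\de^2}.
$$
By \eqref{multiple}, $(1+2\ve/\si)\,w^\de$ is a subsolution supported in $K^\de$, with the constant
$$
\left(1+\frac{2\ve}\si\right)\left(\La+\frac{2\ve\si}{\de^2}\right)=\left(\sqrt\La+\frac{2\ve}\de\right)^2.\qedhere
$$
\end{proof}

\begin{lem}[A supersolution]\label{lem:super}
For every bounded domain $\Om$ and all $p>1$ and $\de>0$, it holds that
$$
\sqrt{\La_p(\Om)}\ge\sqrt{\mu(\ol\Om^{\,\de})}-2\ve/\de.
$$
\end{lem}

\begin{proof}
We can assume that the right-hand side is positive. Fix $\La$ such that $(2\ve/\de)^2<\La<\mu(\ol\Om^{\,\de})$. By Lemma \ref{lem:lsc}, there is $\ve_0\in(0,\ve)$ with $\La<M_{\ve_0}(\ol\Om^{\,\de})$. Proposition \ref{prop:dual} then provides an $(\ve_0,\La)$-supersolution $v$ in $\Om+B_\de$.

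We choose $\si=\de\sqrt\La>2\ve$ and set
$$
v_\de(x)=\min_{|y-x|\le\de}\,[v(y)+\ka(x-y)],\quad x\in\Om.
$$
This function is finite and lower semicontinuous. If $\psi$ touches it from below, then a translate of $\psi$ touches $v$ from below. So the case $\xi=0$, $X=0$ does not occur. As in \eqref{hessian}, we also have $X\le(2\si/\de^2+2|\xi|^2/\si)I$. Since $0<\ve-\ve_0<\ve$, for $\xi\ne0$ we obtain
$$
F_\ve(\xi,X)\le-\left(1-\frac{2\ve}\si\right)|\xi|^2-\La+\frac{2\ve\si}{\de^2}.
$$
By \eqref{multiple}, $(1-2\ve/\si)\,v_\de$ is a supersolution in $\Om$ with the constant $(\sqrt\La-2\ve/\de)^2$. We conclude by letting $\La$ tend to $\mu(\ol\Om^{\,\de})$.
\end{proof}

\subsection{Asymptotics for Lipschitz domains}

It remains to compare the values of $\mu$ on inner and outer approximations of $\Om$. Composing a subsolution with a diffeomorphism close to the identity produces an error that involves the Hessian, on which we have no control. We avoid this error by also maximizing over small balls. The device is akin to Caffarelli's sup-convolutions with variable radii (\cite{Ca}).

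\begin{lem}[Deformation lemma]\label{lem:deform}
Let $Z\in C_c^\infty(\RR^N,\RR^N)$. There are constants $C,\de_0>0$, depending only on $N$ and $Z$, with the following property. If $K$ is compact, $0<\de<\de_0$ and $T(y)=y+\de Z(y)$, then
$$
\mu\bigl(T(K)^\de\bigr)\le(1+C\de)\,[\mu(K)+C\de].
$$
\end{lem}

\begin{proof}
In this proof, $C$ may change from line to line. Let $w$ be a $(0,\La)$-subsolution supported in $K$. For small $\de$, $T$ is a diffeomorphism of $\RR^N$, and
$$
W(x)=\max\{w(y):|x-T(y)|\le\de\}
$$
is upper semicontinuous and equals $-\infty$ outside $T(K)^\de$.

Let $\psi$ touch $W$ from above at $x_0$ with $\xi\ne0$, and let $y_0$ be a maximizer in the definition of $W(x_0)$. On the closed ball of radius $\de$ centered at $T(y_0)$ we have $W\ge W(x_0)$. So the restriction of $\psi$ to that ball has a local minimum at $x_0$, and hence
$$
x_0=T(y_0)+\de\,n,\quad\text{where } n=-\xi/|\xi|.
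$$

Set $J=\na T(y_0)$, $\eta=J^T\xi$ and $E=\eta^\perp$. Then $J$ maps $E$ onto $n^\perp$, with singular values between $1-C\de$ and $1+C\de$. By polar decomposition, there is a linear isometry $Q:E\to n^\perp$ such that $\|Q-J|_E\|\le C\de$. We define a linear map $L:\RR^N\to n^\perp$ by $L=Q-J$ on $E$ and $L\eta=0$, and we set
$$
\Theta(y)=T(y)+\de\,\frac{n+\de^{-1}L(y-y_0)}{|n+\de^{-1}L(y-y_0)|}.
$$
Then $\Theta(y_0)=x_0$ and $\na\Theta(y_0)=J+L$. For a unit vector $e$, the second derivative
$$
\pa^2_{ee}\Theta(y_0)=\de\,\pa_{ee}^2Z(y_0)-\de^{-1}|Le|^2\,n
$$
has length at most $C\de$.

Since $|\Theta(y)-T(y)|=\de$, we have $w\le W\circ\Theta$, with equality at $y_0$. Thus, $\psi\circ\Theta$ touches $w$ from above at $y_0$, and its gradient there is $(J+L)^T\xi=\eta\ne0$. Let $e_1,\dots,e_{N-1}$ be an orthonormal basis of $E$. The vectors $(J+L)e_i=Qe_i$ form an orthonormal basis of $\xi^\perp$, and hence
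\begin{align*}
0&\le\sum_{i=1}^{N-1}\left[\langle XQe_i,Qe_i\rangle+\langle\xi,\pa^2_{e_ie_i}\Theta(y_0)\rangle\right]+|\eta|^2+\La\\
&\le F_0(\xi,X)+C\de|\xi|+(1+C\de)|\xi|^2+\La.
\end{align*}
As $|\xi|\le1+|\xi|^2$, we infer that $F_0(\xi,X)+(1+C\de)|\xi|^2+\La+C\de\ge0$. The claim follows from \eqref{multiple}.
\end{proof}

\begin{thm}[The limit as $p\to1^+$]\label{th:limit}
Let $\Om\subset\RR^N$ be a bounded domain. Then
\begin{equation}\label{general}
\mu(\ol\Om)\le\liminf_{p\to1^+}\La_p(\Om)\le\limsup_{p\to1^+}\La_p(\Om)\le\inf\{\mu(K):K\subset\Om\text{ compact}\}.
\end{equation}
If $\Om$ is Lipschitz, these four numbers coincide, and \eqref{main-limit} holds. In particular,
$$
\lim_{p\to1^+}(p-1)\,\la_p(\Om)=\mu(\ol\Om).
$$
\end{thm}

\begin{proof}
By Proposition \ref{prop:dual} and Lemmas \ref{lem:sub} and \ref{lem:super}, whenever $K^\de\subset\Om$ we have that
\begin{equation}\label{two-sided}
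\sqrt{\mu(\ol\Om^{\,\de})}-\frac{2\ve}\de\le\sqrt{\La_p(\Om)}\le\sqrt{\mu(K)}+\frac{2\ve}\de.
\end{equation}
This gives the last inequality in \eqref{general}. The first one follows from Proposition \ref{prop:dual} and Lemma \ref{lem:lsc}.

Now let $\Om$ be Lipschitz, and let $d$ be the signed distance from $\pa\Om$, positive in $\Om$. Near each boundary point, $\Om$ is the epigraph of a Lipschitz function in some direction $e$. Hence $\langle\na d,e\rangle$ is bounded below by a positive constant almost everywhere near that point. By a partition of unity, we find $Z\in C_c^\infty(\RR^N,\RR^N)$ such that $\langle\na d,Z\rangle\ge5$ almost everywhere near $\pa\Om$. Since $Z$ is uniformly continuous, $d(y+\de Z(y))\ge d(y)+4\de$ for all small $\de$ and all $y$ in a fixed neighborhood of $\pa\Om$. In the rest of $\Om$, $d$ is bounded away from zero. Therefore, for all small $\de$,
$$
d(y+\de Z(y))\ge3\de\ \text{ for every }\ y\in\ol\Om^{\,\de}.
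$$

With $T$ as in Lemma \ref{lem:deform}, the set $K=T(\ol\Om^{\,\de})^\de$ thus satisfies $K^\de\subset\Om$. Since $\mu(\ol\Om)$ is finite, that lemma gives
$$
\mu(\ol\Om^{\,\de})\le\mu(\ol\Om)\le\mu(K)\le\mu(\ol\Om^{\,\de})+C\de,
$$
where $C$ depends only on $\Om$. So the numbers in \eqref{general} coincide. Since $\mu(\ol\Om)>0$, \eqref{two-sided} also yields, with a new constant $C$,
$$
\Bigl|\sqrt{\La_p(\Om)}-\sqrt{\mu(\ol\Om)}\Bigr|\le C\de+2\ve/\de.
$$
The choice $\de=\sqrt\ve$ gives \eqref{main-limit}.
\end{proof}

\begin{rem}
We do not know whether the exponent $1/2$ in \eqref{main-limit} is optimal. For a ball, \eqref{bessel} and the asymptotics of $j_\beta$ show that the error is of order $(p-1)^{2/3}$.
\end{rem}

\section{Sharp lower bounds}\label{sec:bounds}

Both theorems of this section rest on the next lemma, which builds a subsolution from its Legendre transform.

\begin{lem}[Subsolutions from convex potentials]\label{lem:legendre}
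Let $\ve,\La\ge0$ and $\de>0$, and set $R=4(N-1+\ve)/\de$. Let $K$ be compact and convex. Suppose that $\Psi\in C^\infty(\RR^N)$ satisfies $\na^2\Psi>0$ and $\na\Psi\in K$ on $\ol B_{2R}$, and
\begin{equation}\label{dual-ineq}
\tr\left[A_\ve(\zeta)\,\na^2\Psi(\zeta)^{-1}\right]\le|\zeta|^2+\La\ \text{ for }\ 0<|\zeta|\le R.
\end{equation}
Then $M_\ve(K^\de)\le\La$.
\end{lem}

\begin{proof}
We set
$$
w(x)=\min_{|\zeta|\le2R}\,[\Psi(\zeta)-\langle\zeta,x\rangle]\ \text{ for } x\in K,\qquad w=-\infty\ \text{ outside } K.
$$
This function is concave and upper semicontinuous. If $|\zeta|<2R$, then $w(x)+\langle\zeta,x\rangle\le\Psi(\zeta)$, with equality exactly at $x=\na\Psi(\zeta)$. Hence $w$ is smooth on the open set $\na\Psi(B_{2R})$, and at the point $\na\Psi(\zeta)$ its Hessian is $-\na^2\Psi(\zeta)^{-1}$.

Suppose that $w$ is touched from above at $x$ with $0<|\xi|\le R$, and put $\zeta=-\xi$. By concavity, $x$ maximizes $w+\langle\zeta,\cdot\rangle$. So $x=\na\Psi(\zeta)$ and $X\ge-\na^2\Psi(\zeta)^{-1}$. By \eqref{dual-ineq},
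\begin{equation}\label{sub-ineq}
F_\ve(\xi,X)+|\xi|^2+\La\ge0.
\end{equation}

Now consider $w^\de$, defined by \eqref{supconv} with $\si=4(N-1+\ve)=R\de$, and let it be touched from above. If $0<|\xi|\le R$, then \eqref{sub-ineq} holds, because a translate of the test function touches $w$. If $|\xi|>R$, then \eqref{hessian} gives that
$$
F_\ve(\xi,X)\ge-\frac\si4\left(\frac{2\si}{\de^2}+\frac2\si|\xi|^2\right)=-\frac{R^2+|\xi|^2}{2}\ge-|\xi|^2,
$$
and \eqref{sub-ineq} holds again. Thus, $w^\de$ is an $(\ve,\La)$-subsolution supported in $K^\de$.
\end{proof}

\subsection{The best bound in terms of the width}

For $\ve\ge0$, $a\ge0$ and $(a,q)\ne(0,0)$, we define
$$
m(a,q)=\frac{a^2+\ve q^2}{(a^2+q^2)(1+a^2+q^2)},\qquad \ell(a)=\int_{\RR}m(a,q)\,dq,
$$
and $c(\ve)=\max_{a\ge0}\ell(a)$. If $\zeta=(\zeta',q)\in\RR^{N-1}\times\RR$ is not zero, then
\begin{equation}\label{ANN}
\langle A_\ve(\zeta)e_N,e_N\rangle=(1+|\zeta|^2)\,m(|\zeta'|,q).
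\end{equation}

With $b=\sqrt{1+a^2}$ and $s=a/b\in[0,1)$, we compute that
$$
\ell(a)=\frac{\pi\ve}{b}+\frac{\pi(1-\ve)\,a}{b\,(a+b)}=\pi\,(s+\ve)\sqrt{\frac{1-s}{1+s}}.
$$
The derivative of the last expression has the sign of $1-s^2-s-\ve$. Therefore,
\begin{equation}\label{c}
c(\ve)^2=\begin{cases}
\pi^2(1-s)^3(1+s),\ \text{ with } s=\frac{\sqrt{5-4\ve}-1}{2},&\text{if } 0\le\ve\le1,\\[2pt]
\pi^2\ve^2&\text{if }\ve\ge1.
\end{cases}
\end{equation}
In particular, $c(\ve)>\ell(0)=\pi\ve$ for $\ve<1$. For $\ve=0$ we have $s=1/\phi$, $1-s=\phi^{-2}$ and $1+s=\phi$, so that $c(0)^2=\pi^2/\phi^5$.

\begin{lem}[A barrier in a slab]\label{lem:slab}
For every $\ve\ge0$ and every compact set $K$ of positive width, it holds that $M_\ve(K)\ge c(\ve)^2/\om(K)^2$.
\end{lem}

\begin{proof}
By scaling, it is enough to show that $\om(K)<c(\ve)$ implies $M_\ve(K)\ge1$. Since $\ell$ is continuous, we can choose $a>0$ with $\om(K)<\ell(a)$. After a rigid motion, $K$ is contained in the slab $S=\{|x_N|<\ell(a)/2\}$.

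The map $q\mapsto\int_0^qm(a,\tau)\,d\tau$ is a diffeomorphism of $\RR$ onto the interval $(-\ell(a)/2,\ell(a)/2)$. Let $q(\cdot)$ be its inverse, and set
$$
v(x)=a\,x_1-\int_0^{x_N}q(y)\,dy,\quad x\in S.
$$
Then $\na v=ae_1-qe_N\ne0$ and $\na^2v=-m(a,q)^{-1}e_N\otimes e_N$. By \eqref{ANN}, $v$ is a classical solution of \eqref{E} with $\La=1$.

If $w$ is an $(\ve,\La)$-subsolution supported in $K$, then $w-v$ attains its maximum over $S$ at a point of $K$. Using $v$ as a test function there, we get $\La\ge1$.
\end{proof}

We denote by $Q_L$ the cylinder $\{(x',x_N):|x'|<L,\ 0<x_N<1\}$. It has width $1$ for $L\ge1$.

\begin{thm}[The sharp bound]\label{th:width}
Let $\Om\subset\RR^N$ be a bounded domain, and let $c$ be given by \eqref{c}. Then, for $1<p<\infty$,
$$
\La_p(\Om)\ge\frac{c(p-1)^2}{\om(\Om)^2}\quad\text{and}\quad\mu(\ol\Om)\ge\frac{c(0)^2}{\om(\Om)^2}.
$$
In particular, \eqref{main-width} and \eqref{golden} hold. The constants are the best possible, since
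$$
\lim_{L\to\infty}\La_p(Q_L)=c(p-1)^2\quad\text{and}\quad\lim_{L\to\infty}\mu(\ol Q_L)=c(0)^2.
$$
\end{thm}

\begin{proof}
The inequalities follow from Lemma \ref{lem:slab} and Proposition \ref{prop:dual}.

To compute the limits, fix $\ve\ge0$ and $\de>0$, and let $R$ be as in Lemma \ref{lem:legendre}. The function $m(|\zeta'|,q)$ of $\zeta=(\zeta',q)$ is smooth away from the origin and is bounded by $1+\ve$. For $\gamma>0$, let $\chi$ be a smooth radial function supported in $B_\gamma$, with $0\le\chi\le1$ and $\chi=1$ near the origin. The function
$$
g=(1-\chi)\,m+(1+\ve)\,\chi+\gamma
$$
is smooth in $\RR^N$ and even in $q$, and $g\ge m+\gamma$. We fix $\gamma$ so small that, for every $\zeta'$,
$$
\int_0^{2R}g(\zeta',q)\,dq\le\frac{c(\ve)}2+(1+\ve)\gamma+2R\gamma\le\frac{c(\ve)}2+\de.
$$

For $t>0$, we set
$$
\Psi(\zeta)=\frac t2\,|\zeta'|^2+\int_0^q(q-\tau)\,g(\zeta',\tau)\,d\tau.
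$$
On $\ol B_{2R}$ we have $|\Psi_q|\le c(\ve)/2+\de$ and $\Psi_{qq}=g\ge\gamma$, and the second derivatives of the integral are bounded and independent of $t$. Hence, for large $t$, $\na^2\Psi$ is positive definite on $\ol B_{2R}$. Moreover, as $t\to\infty$,
$$
(\na^2\Psi)^{-1}\to g^{-1}\,e_N\otimes e_N\ \text{ uniformly on }\ \ol B_{2R}.
$$
Since $A_\ve$ is bounded, \eqref{ANN} shows that the left-hand side of \eqref{dual-ineq} converges uniformly to
$$
(1+|\zeta|^2)\,\frac mg\le(1+|\zeta|^2)\,\frac{1+\ve}{1+\ve+\gamma}.
$$
Thus, we can fix $t$ so large that \eqref{dual-ineq} holds with $\La=1$.

The set $\na\Psi(\ol B_{2R})$ is contained in a compact cylinder
$$
K=\{|x'|\le L_0,\ |x_N|\le c(\ve)/2+\de\},
$$
and Lemma \ref{lem:legendre} gives that $M_\ve(K^\de)\le1$. For all large $L$, a translate of $[c(\ve)+5\de]^{-1}K^\de$ lies in $Q_L$. By scaling and Proposition \ref{prop:dual}, for such $L$ we have
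$$
\La_p(Q_L)\le[c(\ve)+5\de]^2\ \text{ if } \ve>0,\qquad \mu(\ol Q_L)\le[c(0)+5\de]^2\ \text{ if }\ve=0.
$$
Since $\de$ is arbitrary, the proof is complete.
\end{proof}

\begin{rem}\label{rem:compare}
Let $N=2$, and let $r$ and $h$ denote the inradius and the Cheeger constant. For a disk, $\mu r^2=1/4$ and $\mu/h^2=1/16$. For the rectangles $Q_L$, both quantities tend to $\pi^2/(4\phi^5)=0.2224\ldots$ So neither $r$ nor $h$ determines $\mu$, even among convex sets.

On the other hand, a centrally symmetric convex plane domain contains a disk of diameter $\om(\Om)$. For such a domain, Lemma \ref{lem:ball} and Theorems \ref{th:limit} and \ref{th:width} give that
$$
0.889<\frac{\pi^2}{\phi^5}\le\om(\Om)^2\lim_{p\to1^+}(p-1)\,\la_p(\Om)\le1,
$$
and both $\pi^2/\phi^5$ and $1$ are optimal.
\end{rem}

\subsection{Convex domains}

The proof below amounts to replacing a subsolution by its concave envelope, an idea due to Alvarez, Lasry and Lions \cite{ALL}. It is closely related to the log-concavity of eigenfunctions established in \cite{CF}.

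\begin{thm}[Monotonicity and a Cheeger-type inequality]\label{th:convex}
Let $\Om\subset\RR^N$ be a bounded convex domain with inradius $r$. Then the function $(1,\infty)\ni p\mapsto\La_p(\Om)$ is non-decreasing, and \eqref{main-convex} holds.
\end{thm}

\begin{proof}
We can assume that $B_r\subset\Om$, and we set $K=\ol\Om$. Since $tK\subset\Om$ for $0<t<1$, Proposition \ref{prop:dual} and scaling give that $\La_p(\Om)=M_\ve(K)$. The monotonicity and the first inequality in \eqref{main-convex} will then follow from
\begin{equation}\label{monotone}
M_{\ve_0}(K)\le M_\ve(K)\ \text{ for }\ 0\le\ve_0<\ve.
\end{equation}

Let $w$ be an $(\ve,\La)$-subsolution supported in $K$. The function
$$
\Phi(\zeta)=\max_{x\in K}\,[w(x)+\langle\zeta,x\rangle]
$$
is convex, and its gradient lies in $K$ wherever it exists. By Alexandrov's theorem, $\Phi$ has a second order expansion at almost every $\zeta\ne0$, with Hessian $P=P(\zeta)\ge0$. At such a point the maximum is attained at $x=\na\Phi(\zeta)$.

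For $t>0$ and small $y$, we put $\eta=(P+tI)^{-1}y$ and obtain
\begin{align*}
w(x+y)&\le\Phi(\zeta+\eta)-\langle\zeta+\eta,x+y\rangle\\
&\le w(x)-\langle\zeta,y\rangle-\tfrac12\langle(P+tI)^{-1}y,y\rangle.
\end{align*}
Since $w$ is a subsolution, $\tr[A_\ve(\zeta)(P+tI)^{-1}]\le|\zeta|^2+\La$. We let $t\to0^+$ and use that $A_\ve\ge\min(1,\ve)I$ and $A_\ve\ge A_{\ve_0}$. It follows that, almost everywhere, $P$ is invertible and
\begin{equation}\label{ae}
\tr P(\zeta)^{-1}\le\frac{|\zeta|^2+\La}{\min(1,\ve)},\qquad \tr\left[A_{\ve_0}(\zeta)P(\zeta)^{-1}\right]\le|\zeta|^2+\La.
\end{equation}

Fix $\de>0$, and set $R=4(N-1+\ve_0)/\de$ and $r_0=\de/R$. Let $\rho_\gamma$ be a standard mollifier supported in $B_\gamma$, and define
$$
\Psi(\zeta)=(\Phi*\rho_\gamma)(\zeta)+\de\sqrt{r_0^2+|\zeta|^2}.
$$
Then $\na^2\Psi>0$ and $\na\Psi\in K^\de$ everywhere. For $0<|\zeta|\le r_0$, we have $\na^2\Psi\ge\de I/(3r_0)$, and hence $\tr[A_{\ve_0}(\na^2\Psi)^{-1}]\le\de$.

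For the remaining values of $\zeta$, we observe that $\na^2\Psi\ge P*\rho_\gamma$, because the singular part of the distributional Hessian of $\Phi$ is non-negative. Matrix inversion is decreasing and convex on positive definite matrices, so
$$
(\na^2\Psi)^{-1}\le P^{-1}*\rho_\gamma.
$$
Since $A_{\ve_0}$ is continuous away from the origin, \eqref{ae} implies, for small $\gamma$, that
$$
\tr\left[A_{\ve_0}(\zeta)\,\na^2\Psi(\zeta)^{-1}\right]\le|\zeta|^2+\La+\de\ \text{ for }\ r_0\le|\zeta|\le R.
$$
Lemma \ref{lem:legendre} now gives that $M_{\ve_0}(K^{2\de})\le\La+\de$. As $K^{2\de}\subset(1+2\de/r)K$, we infer that $M_{\ve_0}(K)\le(1+2\de/r)^2(\La+\de)$. Letting $\de\to0^+$ proves \eqref{monotone}.

Finally, if $0<t<1$ and $0<\de<tr$, then $[(1-t)K]^\de\subset\Om$. Letting $\de\to tr$ in \eqref{two-sided}, we obtain
$$
\sqrt{\La_p(\Om)}\le\frac{\sqrt{\mu(K)}}{1-t}+\frac{2\ve}{t\,r}.
$$
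The minimum in $t$ of the right-hand side is $[\mu(K)^{1/4}+\sqrt{2\ve/r}\,]^2$, and this gives the second inequality in \eqref{main-convex}.
\end{proof}

\appendix
\section{Facts on viscosity solutions}\label{app}

The operator $F_\ve$ is not defined at $\xi=0$. In the usual definition (\cite{CGG}, \cite[Section 9]{CIL}), subsolutions are upper semicontinuous and supersolutions are lower semicontinuous. At critical points of a test function, one uses for them, respectively,
$$
F_\ve^*(0,X)=\max_{|\nu|=1}F_\ve(\nu,X)\quad\text{and}\quad (F_\ve)_*(0,X)=\min_{|\nu|=1}F_\ve(\nu,X).
$$
The \emph{upper relaxed limit} of a sequence $u_n$ is the function $x\mapsto\limsup_{n\to\infty,\,y\to x}u_n(y)$.

We first recall the ingredients of Perron's method. They need no monotonicity of $f$.

\begin{lem}[{\cite[Sections 4, 6 and 9]{CIL}, \cite{CGG}}]\label{lem:perron}
Consider the equation $F_\ve(\na u,\na^2u)+f(u)=0$ in an open set, with $f$ continuous.
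\begin{enumerate}[(i)]
\item Let $u_n$ be uniformly bounded subsolutions corresponding to functions $f_n$ that converge to $f$ locally uniformly. Then their upper relaxed limit is a subsolution.
\item The upper semicontinuous envelope of the supremum of a uniformly bounded family of subsolutions is a subsolution.
\item Let $u$ be a bounded subsolution such that $u_*$ fails to be a supersolution at $x$. Then there is a subsolution $\tilde u\ge u$, $\tilde u\not\equiv u$, that equals $u$ outside an arbitrarily small ball centered at $x$.
\end{enumerate}
\end{lem}

The argument for the next lemma is that of Barles and Georgelin \cite{BG}.

\begin{lem}[Critical points of test functions]\label{lem:critical}
The conditions on test functions given in Section \ref{sec:limit} are equivalent to the usual ones for \eqref{E}, with $\La\ge0$ for subsolutions and $\La>0$ for supersolutions.
\end{lem}

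\begin{proof}
The usual conditions clearly imply ours. Conversely, let $w$ be a subsolution in our sense, and let $w-\psi$ have a strict local maximum at $x_0$, with $w(x_0)$ finite and $\na\psi(x_0)=0$. For large $k$, the function $w(x)-\psi(y)-k|x-y|^4$ has local maximum points $(x_k,y_k)\to(x_0,x_0)$. With $z_k=x_k-y_k$, the function $\psi(\cdot-z_k)$ touches $w$ from above at $x_k$, and $\na\psi(y_k)=4k|z_k|^2z_k$.

If $z_k\ne0$ for infinitely many $k$, we pass to the limit and obtain $F_\ve^*(0,\na^2\psi(x_0))+\La\ge0$. Otherwise, maximality in $y$ gives $\na^2\psi(y_k)\ge0$ for large $k$. Then $\na^2\psi(x_0)\ge0$, and the same inequality holds.

For a supersolution $v$, we minimize $v(x)-\psi(y)+k|x-y|^4$. Now $z_k=0$ is impossible, since $-k|\cdot-y_k|^4$ would touch $v$ from below with zero gradient and zero Hessian. So we can pass to the limit as before.
\end{proof}

\begin{lem}[Comparison]\label{lem:comparison}
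Let $K\subset\Om$ be compact. If $w$ is an $(\ve,\La)$-subsolution supported in $K$ and $v$ is an $(\ve,\La')$-supersolution in $\Om$, then $\La'\le\La$.
\end{lem}

\begin{proof}
Choose $\de>0$ with $K^\de\subset\Om$, and let $(x_k,y_k)$ maximize $w(x)-v(y)-k|x-y|^4$ over $\RR^N\times K^\de$. Then $x_k\in K$ and $|x_k-y_k|\to0$, so we can fix $k$ such that $y_k$ is interior to $K^\de$. As in the previous proof, $x_k\ne y_k$. Hence $\xi=4k|x_k-y_k|^2(x_k-y_k)\ne0$.

We apply the theorem on sums (\cite[Theorem 3.2]{CIL}), after truncating $w$ from below at a very negative level. It gives matrices $X\le Y$ such that
$$
F_\ve(\xi,X)+|\xi|^2+\La\ge0\ge F_\ve(\xi,Y)+|\xi|^2+\La'.
$$
Since $F_\ve(\xi,X)\le F_\ve(\xi,Y)$, we conclude that $\La'\le\La$.
\end{proof}

\end{document}
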